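\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\hf}{\mathfrak{h}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\Lie}{\operatorname{Lie}}

\begin{document}

\title[Frobenius structures on Jacobi group orbit spaces]{The Frobenius structures on Jacobi group orbit spaces and their elliptic duals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every simple Lie algebra we find all Frobenius structures on the Jacobi group orbit space which have the standard intersection form and grading and a holomorphic unity field, and we compute their dual prepotentials. Up to one explicit function of the modulus and a cubic polynomial, the dual is always a finite sum of elliptic trilogarithms. This was known for two classical series, and Strachan asked for the general case. The list contains a second structure for $D_4$, which appears to be new.
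\end{abstract}

\maketitle

\section{Introduction}

The WDVV equations
\[
F_{ijp}\,\eta^{pq}F_{qrs}=F_{irp}\,\eta^{pq}F_{qjs}
\]
say that the third derivatives of a function $F$ are the structure constants of an associative algebra. Their quasi-homogeneous solutions are described by the following notion, due to Dubrovin \cite{D1}.

\begin{defn}
A Frobenius manifold of charge $d$ is a complex manifold with a flat holomorphic metric $\eta$, a commutative associative multiplication $\circ$ of tangent vectors with unity $e$, and a vector field $E$, such that:
\begin{itemize}
\item the tensor $c(X,Y,Z)=\eta(X\circ Y,Z)$ and its covariant derivative are symmetric;
\item $\nabla e=0$;
\item $\Lie_E\circ=\circ$ and $\Lie_E\eta=(2-d)\eta$.
\end{itemize}
\end{defn}

\noindent We write $\eta^*$ for the inverse of $\eta$, and use it to multiply $1$-forms. The intersection form $g^*(\xi,\zeta)=\iota_E(\xi\circ\zeta)$ is the inverse of a second flat metric $g$, and
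\[
\Lie_eg^*=\eta^*,\qquad \Lie_e\eta^*=0,\qquad [E,e]=-e .
\]
Where $E$ is invertible there is also a dual multiplication $X\star Y=E^{-1}\circ X\circ Y$, with unity $E$.

\begin{thm}[\cite{D2}]\label{dub}
In flat coordinates of $g$, the components of $c^\star(X,Y,Z)=g(X\star Y,Z)$ are the third derivatives of a function $F^\star$, which solves the WDVV equations for the metric $g$.
\end{thm}

The orbit space $\Omega/J(\gf)$ of the Jacobi group of a simple Lie algebra $\gf$ has a natural intersection form and a natural grading. Two constructions of a compatible Frobenius structure are well known. Bertola \cite{B} used the Jacobi forms of Wirthm\"uller \cite{W} to treat $A_l$, $B_l$ and $G_2$. (His $B_l$ has translation lattice $\ZZ^l$, and is $C_l$ in our labelling.) Saito \cite{Sa} and Satake \cite{Sat1} treated the cases in which the invariant of highest degree is unique; these include all the exceptional algebras.

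Riley and Strachan \cite{RS} expressed the dual prepotential for $A_l$ through the elliptic trilogarithm of Beilinson and Levin \cite{BL}. Strachan \cite{St} did the same for Bertola's $B_l$, and constructed many WDVV solutions of this shape from elliptic $\vee$-systems. He conjectured that the dual is such a solution for every Weyl group, and asked which of his solutions are dual to orbit spaces. For the trigonometric analogue in types $ADE$ see \cite{BMS}.

In this paper we answer the question for every $\gf$. It turns out that an orbit space may carry several Frobenius structures, so we first classify them. The only assumption, beyond the intersection form and the grading, is that the unity field is holomorphic. The metric $\eta$ may have poles, as it does in Bertola's examples, and neither semisimplicity nor modularity is assumed. Theorem \ref{main} lists the structures and gives the dual prepotential of each. For example, $E_6$, $E_7$ and $E_8$ carry exactly one structure, and
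\[
\frac{F^\star}{2\pi\ii}=\frac k2\,u\bigl(u\tau-(z,z)\bigr)+\sum_{\alpha>0}\cL\bigl((\alpha,z),\tau\bigr)+\frac{l+2}{2}\,\cL(0,\tau),\qquad k=3,4,6,
\]
where $\cL$ is the elliptic trilogarithm, normalised as in the Appendix.

No superpotential is needed. We study instead the Galois coverings of $\PP^1$ obtained by lifting the orbits of the unity field; coverings with Weyl group monodromy were studied by Kanev \cite{K}. Their monodromy at infinity fixes a surface in $\Omega$, along which we expand the invariants. Such expansions were introduced by Satake \cite{Sat2} for Saito's Coxeter transformation, along a surface lying in no mirror. Here the surface is allowed to lie in mirrors. The final periodicity argument is in the spirit of \cite{RS,St}.

\section{The orbit space $\Omega/J(\gf)$}

Let $\gf$ have rank $l$, Cartan subalgebra $\hf\cong\hf^*$, root system $R$, Weyl group $W$, coroot lattice $Q^\vee$ and dual Coxeter number $h^\vee$. Long roots have $(\alpha,\alpha)=2$. The space $\Omega=\CC\times\hf\times\HH$ has coordinates $(u,z,\tau)$ and metric
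\[
g=2\,du\,d\tau-(dz,dz).
\]
This is preserved by $W$, by $Z_c:u\mapsto u+c$, and by
\[
T_{a,b}(u,z,\tau)=\bigl(u+(b,z)+\tfrac12(b,b)\tau,\;z+a+b\tau,\;\tau\bigr),\qquad a,b\in\hf_{\mathbb R}.
\]
Let $\cW$ be the group generated by $W$, $Z_1$ and the $T_{a,b}$ with $a,b\in Q^\vee$. The Jacobi group is its extension by $SL_2(\ZZ)$. As usual, Frobenius structures on $\Omega/J(\gf)$ are studied on the covering $\Omega/\cW$, where $\tau$ is single-valued.

Put $U=\exp(2\pi\ii u)$ and $A_\tau=\hf/(Q^\vee+\tau Q^\vee)$. The functions $\vartheta_1,\dots,\vartheta_4$ are Jacobi's theta functions for the lattice $\ZZ+\tau\ZZ$, with zeros at
\[
\omega_1=0,\qquad\omega_2=\tfrac12,\qquad\omega_3=\tfrac12(1+\tau),\qquad\omega_4=\tfrac12\tau .
\]
The sign $\doteq$ means equality up to a non-zero factor depending only on $u$ and $\tau$.

Let $S_m$ be the space of holomorphic $\cW$-invariants of the form $U^m\phi(z,\tau)$; we call $m$ the level. We use the Chevalley theorem for $\cW$ \cite{L,BS,Sa} in the following form.
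\begin{itemize}
\item $S=\bigoplus_mS_m$ is a polynomial algebra $\mathcal O(\HH)[\theta_0,\dots,\theta_l]$. The levels $n_i$ of the generators are the comarks of the affine Dynkin diagram, so $\sum n_i=h^\vee$.
\item The map $\pi=(\theta,\tau):\Omega\to M=\CC^{l+1}\times\HH$ identifies $\Omega/\cW$ with $M\setminus\{\theta=0\}$. In particular $A_\tau/W=\PP(n_0,\dots,n_l)$.
\item The Jacobian of $\pi$ is $U^{h^\vee}\prod_{\alpha>0}\vartheta_1((\alpha,z))$ times a nowhere vanishing function of $\tau$.
\end{itemize}
The hyperplanes $(\alpha,z)\in\ZZ+\tau\ZZ$ are the \emph{mirrors}. Since the quotient is smooth, the stabiliser of a point of $\Omega$ is generated by the reflections in the mirrors through it. Invariant holomorphic functions and $1$-forms descend to $M$. Hence $g^*$ and its contravariant Christoffel symbols are polynomial in $\theta$. The determinant $\Delta=\det g^*\in S_{2h^\vee}$, taken in the coordinates $(\theta,\tau)$, is a reduced equation of the discriminant.

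The largest level $n_{\max}$ is $1$ for $A_l$ and $C_l$, and $2$ for $B_l$ and $D_l$. For $G_2,F_4,E_6,E_7,E_8$ it is $2,3,3,4,6$. In these five cases it is attained once, and $2h^\vee=n_{\max}(l+2)$.

\begin{defn}\label{frob}
A Frobenius structure of level $k>0$ on $\Omega/J(\gf)$ is a Frobenius structure on an open subset of $\Omega$, with intersection form $g$ and Euler field $E=\partial_u/(2\pi\ii k)$, whose unity comes from a holomorphic vector field on $M$.
\end{defn}

Call a holomorphic vector field $e$ on $M$ \emph{admissible of level $k$} if $[E,e]=-e$ and the tensor $\eta^*=\Lie_eg^*$ satisfies
\[
\Lie_e\eta^*=0,\qquad \Delta_\eta:=\det\eta^*\not\equiv0 .
\]
The unity in Definition \ref{frob} is admissible, and the converse is Proposition \ref{pencil} below.

An admissible field lowers levels by $k$. So $k$ is an integer, $e\tau=0$, the divergence of $e$ is zero, and the flow $\Phi_s$ of $e$ is polynomial in $s$. It follows that
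\begin{equation}\label{flow}
\Phi_s^*g^*=g^*+s\eta^*,\qquad \Delta\circ\Phi_s=\det(g^*+s\eta^*).
\end{equation}
The last polynomial has degree $l+2$. Its leading coefficient $\Delta_\eta$ has level $2h^\vee-k(l+2)$ and is killed by $e$.

If $e$ is tangent to a component $\phi=0$ of the discriminant, then $\phi$ divides $e\phi$, so $e\phi=0$. Write $\Delta=\Delta_1\Delta_2$, where $\Delta_2$ collects these components. Call the mirrors lying over $\Delta_1=0$ \emph{active}. At a generic point of any other mirror $e$ lifts holomorphically to $\Omega$. By Hartogs' theorem, $e$ is holomorphic on $\Omega$ away from the active mirrors.

\section{A monodromy construction}

Call $\gamma\in\cW$ \emph{elliptic} if its image $w\in W$ fixes no non-zero vector. It then preserves a unique surface $z=a+b\tau$, its \emph{axis}, and $a,b$ are rational. In the coordinates $(\hat u,y,\tau)=T_{a,b}^{-1}(u,z,\tau)$ we have
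\[
\gamma(\hat u,y,\tau)=(\hat u+c,wy,\tau)
\]
for a constant $c$, the \emph{shift} of $\gamma$. Put $\hat U=\exp(2\pi\ii\hat u)$.

Choose linear coordinates $y^1,\dots,y^l$ with $y^j\circ w=\exp(-2\pi\ii d_j)\,y^j$ and $0<d_j<1$. The inner product pairs $y^i$ with $y^j$ only if $d_i+d_j=1$, and $\sum d_j=l/2$. Give $y^j$ the weight $d_j$, and give $\hat u$ and $\tau$ the weight zero. For a function $\phi$, let $v(\phi)$ be the least weight occurring in its Taylor series in $y$, and let $[\phi]$ be the part of that weight. Invariance under $\gamma$ gives
\begin{equation}\label{cong}
v(\phi)\equiv mc\pmod\ZZ\qquad\text{for }0\ne\phi\in S_m .
\end{equation}
If $R_0$ is the set of roots with a mirror containing the axis, then
\begin{equation}\label{vdelta}
[\Delta]\doteq\prod_{\alpha\in R_0}[(\alpha,y)] .
\end{equation}

\begin{lem}\label{asym}
Let $e$ be admissible of level $k$. There are an elliptic $\gamma$ with shift $1/k$, a constant $\rho$, and coordinates $(t^0,\dots,t^l,\tau)$ on an open set $V\subset\Omega$, such that the integral curves of $e$ starting in $V$ satisfy
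\begin{equation}\label{exp}
\hat u(s)=\frac{\log s}{2\pi\ii k}+\rho+\frac{t^0}{s}+O(s^{-2}),\qquad y^j(s)=s^{-d_j}\bigl(t^j+O(s^{-1})\bigr)
\end{equation}
as $s\to\infty$. With $t=(t^1,\dots,t^l)\in\hf$ one has
\[
\eta=2\,dt^0d\tau-(dt,dt),\qquad E=t^0\partial_0+\sum_{j=1}^ld_jt^j\partial_j .
\]
\end{lem}

\begin{proof}
The set $\Delta_1=e\Delta_1=0$ has codimension two. So a generic orbit of $e$ meets the discriminant transversally, in $l+2$ points. Let $V$ be a small ball of points lying over such orbits. An integral curve $(u(s),z(s),\tau)$ starting in $V$ continues analytically away from $l+2$ values of $s$. Its monodromy lies in $\cW$ and does not depend on the starting point, and the $l+2$ local monodromies are reflections.

Let $W'\subset W$ be the image of the monodromy group, and let $\Sigma\to\PP^1$ be the associated Galois covering. Then $z$ defines an equivariant map $\Sigma\to A_\tau$. It is holomorphic on all of $\Sigma$, because its composition with the finite map $A_\tau\to A_\tau/W$ is.

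The vectors $\mu$ with $e(\mu,z)\equiv0$ form a $W$-stable subspace of $\hf$. It is not $\hf$, since otherwise $e$ would be parallel to $\partial_u$ and tangent to the whole discriminant. So it is zero, and $dz\neq0$ on $\Sigma$ for a generic starting point. If $W'$ fixes $\mu$, then $(\mu,dz)$ descends to a holomorphic form on $\PP^1$. Thus $e(\mu,z)=0$ on $V$, and $\mu=0$.

Let $\gamma$ be the monodromy at infinity and $w$ its image in $W$. The classes of $dz$ and $\overline{dz}$ are independent. Computing the Euler characteristic of the local system with fibre $\hf$, we get
\[
2\le\dim\bigl(H^1(\Sigma,\CC)\otimes\hf\bigr)^{W'}=(l+2)+\operatorname{rank}(1-w)-2l .
\]
Hence $\gamma$ is elliptic.

Shrink $V$ so that $\delta=\max_i\deg_s(\theta_i\circ\Phi_s)/n_i$ is constant on it. The point with coordinates $s^{-n_i\delta}\theta_i\circ\Phi_s$ has a non-zero limit as $s\to\infty$. Its lift $(\hat u(s)-\frac{\delta}{2\pi\ii}\log s,\,y(s),\,\tau)$ is therefore bounded, because $\cW$ acts properly discontinuously. It follows that $\gamma$ has shift $\delta$, and that $\hat u(s)-\frac{\delta}{2\pi\ii}\log s$ and $s^{d_j}y^j(s)$ are single-valued and holomorphic at infinity. This gives (\ref{exp}), with $\delta$ in place of $1/k$ and with $\rho,t^0,\dots,t^l$ holomorphic on $V$. Consequently
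\[
\Phi_s^*g=2\,d\rho\,d\tau+s^{-1}\bigl(2\,dt^0d\tau-(dt,dt)\bigr)+O(s^{-2}).
\]
By (\ref{flow}) the left side is $s^{-1}\eta+O(s^{-2})$. So $\rho$ is constant and $\eta$ is as stated. Since $\eta$ is non-degenerate, the $t^j$ and $\tau$ are coordinates.

Finally, $[E,e]=-e$ means that $\Phi_sZ_c=Z_c\Phi_{s'}$ with $s'=s\exp(-2\pi\ii kc)$. Substituting this into the expansions gives $\delta=1/k$ and the formula for $E$.
\end{proof}

\begin{defn}\label{prim}
An elliptic $\gamma$ with shift $1/k$ is primitive of level $k$ if:
\begin{itemize}
\item[(a)] the generators can be chosen and numbered so that $\theta_0=\hat U^k$ on the axis and $v(\theta_i)\ge n_i/k$ for $i\ge1$;
\item[(b)] $v(\Delta)=2h^\vee/k-(l+2)$.
\end{itemize}
\end{defn}

\begin{prop}\label{crit}
If $\gamma$ is primitive of level $k$, then $e=\partial/\partial\theta_0$ is admissible of level $k$ and depends only on $\gamma$. The $[\theta_i]$ with $i\ge1$ are algebraically independent over the functions of $\hat u,\tau$, and
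\begin{equation}\label{deg}
\deg_{\theta_0}\phi=m/k-v(\phi)\qquad\text{for }0\neq\phi\in S_m .
\end{equation}
Every admissible field is a constant multiple of such a field.
\end{prop}

\begin{proof}
Let $\gamma$ be primitive. By (\ref{cong}), $\theta_0=\hat U^k+\theta_0'$ with $v(\theta_0')\ge1$. Expand the Jacobian $\partial(\theta_0,\dots,\theta_l)/\partial(\hat u,y)$ along the $\hat u$ column. All its terms have weight at least $h^\vee/k-1-l/2$. The part of exactly this weight is $2\pi\ii k\hat U^k$ times the Jacobian, with respect to $y$, of the parts of weight $n_i/k$ of $\theta_1,\dots,\theta_l$. By (b) it is non-zero. So $v(\theta_i)=n_i/k$ and the $[\theta_i]$ are independent, which implies (\ref{deg}).

We have
\[
v\bigl(g^*(d\phi,d\psi)\bigr)\ge v(\phi)+v(\psi)-1,\qquad g^*(d\hat U^k,d\psi)=2\pi\ii k\,\hat U^k\partial_\tau\psi .
\]
Hence $v(g^*(d\theta_i,d\theta_j))\ge(n_i+n_j)/k-1$ for all $i,j\ge0$. Also $g^*(d\tau,d\theta_i)=2\pi\ii n_i\theta_i$. By (\ref{deg}), $g^*$ has degree at most one in $\theta_0$, while $\Delta$ has degree $l+2$. So $e$ is admissible. Formula (\ref{deg}) determines $\ker e$, and two choices of $\theta_0$ differ by an element of $\ker e$. So $\gamma$ determines $e$.

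Conversely, let $e$ be admissible and take $\gamma$ from Lemma \ref{asym}. Rescaling $e$, we may assume $\rho=0$. Substitution of (\ref{exp}) gives $\deg_s\phi\circ\Phi_s=m/k-v(\phi)$ for $\phi\in S_m$. With (\ref{flow}) this proves (b).

It also shows that the coefficient of $s^{n_i/k}$ in $\theta_i\circ\Phi_s$ is the value of $\theta_i$ at $\hat u=0$, $y=0$. That coefficient has level zero, so it is the value of $\theta_i\circ\Phi_1$ at $\theta=0$. By analytic continuation these identities hold for all $\tau$. Hence $\Phi_1$ moves every point $(0,\tau)\in M$, and the functions $e\theta_i\in\mathcal O(\HH)$ with $n_i=k$ have no common zero.

After an invertible linear change over $\mathcal O(\HH)$ we may therefore assume $e\theta_0=1$. For $i\ge1$ replace $\theta_i$ by $\sum_j(-\theta_0)^je^j\theta_i/j!$. Then $e=\partial/\partial\theta_0$, and (a) follows from the two facts just proved.
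\end{proof}

Note that $[\Delta_\eta]\doteq[\Delta]$, and that by (\ref{deg}) an element of $S_m\cap\ker e$ is determined by its part of weight $m/k$. This gives a rule for finding $\Delta_\eta$:
\begin{equation}\label{rule}
\text{if }\phi\in S_m,\ \ v(\phi)=m/k\ \text{ and }\ [\phi]\doteq[\Delta],\ \text{ then }\Delta_\eta\doteq\phi .
\end{equation}

The next proof is Dubrovin's flat pencil argument \cite{D1}, adapted to charge one.

\begin{prop}\label{pencil}
An admissible field is the unity of a unique Frobenius structure of its level. This structure is generically semisimple. Its multiplication is holomorphic on $M\setminus\{\Delta_\eta=0\}$, and at every point of $\Omega$ where $\eta^*$ is holomorphic and non-degenerate.
\end{prop}

\begin{proof}
Use the coordinates of Lemma \ref{asym}, with $t^{l+1}=\tau$, $d_0=1$ and $d_{l+1}=0$. Since $g^*(d\tau)=\partial_u$, we have $\eta^*(d\tau)=[e,\partial_u]=2\pi\ii k\,e$. Thus $e=\partial_0/(2\pi\ii k)$ is flat, and $g^{ij}-2\pi\ii k\,t^0\eta^{ij}$ is independent of $t^0$.

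The Jacobian matrix of the change from $\theta$ to $t$ is independent of $t^0$. So the contravariant Christoffel symbols $\Gamma^{ij}_p$ of $g$ are polynomial in $t^0$. The Levi-Civita formula shows that they are bounded as $t^0\to\infty$, so they do not depend on $t^0$. Compare powers of $t^0$ in the identity $g^{ip}\Gamma^{jr}_p=g^{jp}\Gamma^{ir}_p$ and in the vanishing of the curvature of $g$. This gives
\begin{equation}\label{gam}
\eta^{ip}\Gamma^{jr}_p=\eta^{jp}\Gamma^{ir}_p,\qquad \partial_p\Gamma^{ij}_q=\partial_q\Gamma^{ij}_p,\qquad \Gamma^{ij}_p\Gamma^{pr}_q=\Gamma^{ir}_p\Gamma^{pj}_q .
\end{equation}
The closed form $\Gamma^{ij}_pdt^p$ is homogeneous of degree $d_i+d_j$. Its value on $E$ is $d_jg^{ij}$, because $E$ is parallel for $g$. Cartan's formula gives $(d_i+d_j)\Gamma^{ij}_p=d_j\partial_pg^{ij}$. Define
\[
dt^i\circ dt^j=\frac{dg^{ij}}{d_i+d_j}\quad\text{if }d_i+d_j\neq0,\qquad d\tau\circ d\tau=2\pi\ii k\,d\tau .
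\]
This product is commutative and homogeneous, and $\iota_E(dt^i\circ dt^j)=g^{ij}$. Its unity is $d\tau/(2\pi\ii k)$, because $g^{i,l+1}=2\pi\ii k\,d_it^i$. Its structure constants satisfy $\Gamma^{ij}_p=d_jc^{ij}_p$.

Divide the identities (\ref{gam}) by $d_r$, $d_j$ and $d_jd_r$ respectively. They become the invariance of $\eta$, the existence of a prepotential, and associativity. When one of these divisors is zero, the required identity involves the unity and is trivial. So we have a Frobenius structure.

Any Frobenius structure of charge one satisfies the tensor identity \cite{D1}
\[
\nabla^g_{g^*\xi}\zeta-\nabla^\eta_{g^*\xi}\zeta=\xi\circ\mathcal R\zeta,\qquad \mathcal R\zeta=\zeta(\nabla^\eta E).
\]
Here $\mathcal R$ is diagonalisable with constant eigenvalues. Its kernel is spanned by $d\tau$, a multiple of the unity. So the identity determines $\circ$, and it continues $\circ$ holomorphically as claimed. By (\ref{flow}) and the proof of Lemma \ref{asym}, the eigenvalues of $E\circ$ are generically distinct.
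\end{proof}

\section{The poles of the dual multiplication}

Fix an admissible $e$. The eigenvalues $\lambda_1,\dots,\lambda_{l+2}$ of $E\circ$ are canonical coordinates, so
\begin{equation}\label{can}
c^\star=\sum_i\frac{(d\log\lambda_i)^3}{g^*(d\log\lambda_i,d\log\lambda_i)},\qquad \prod_i\lambda_i=\det(E\circ)=\frac{\Delta}{\Delta_\eta}.
\end{equation}
Both expressions are meromorphic and $\cW$-invariant on $\Omega$. The operator $L=(E\circ)^{-1}=\eta^*g$ is holomorphic away from the active mirrors.

\begin{lem}\label{rigid}
Let $H\subset\Omega$ be an irreducible hypersurface which is not an active mirror. At a generic point of $H$, either $L$ is invertible or it has simple spectrum.
\end{lem}

\begin{proof}
By (\ref{flow}), $\det(1+sL)=(\Delta_1\circ\Phi_s)/\Delta_1$. Suppose that $l=1$. Then $\Delta$ is a product of four linear forms in $\theta$, no two of which are proportional for any $\tau$. Since $\Delta$ has degree three in $\theta_0$, the field $e$ kills one of them and takes the others to nowhere vanishing functions. So $L$ is invertible.

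Let $l\ge2$. Take a small open set $H_0\subset\pi(H)$ which avoids the $\theta_0$-axis and $\Delta_1=0$, and on which the distinct roots $s_1,\dots,s_r$ of $\Delta_1\circ\Phi_s$ are holomorphic functions. Then $L$ has $r$ distinct non-zero eigenvalues. Since $\dim H_0=l+1$, it is enough to show that the map $(s_1,\dots,s_r)$ has countable fibres, for then $r\ge l+1$.

A point of $H_0$ gives a non-constant map $s\mapsto[\theta_0+s:\theta_1:\dots:\theta_l]$ from $\PP^1$ to $A_\tau/W$. This map determines the point up to finitely many choices. It lifts to a map $z:\Sigma\to A_\tau$, where $\Sigma\to\PP^1$ is a connected covering of degree at most $|W|$. The covering is branched only over $s_1,\dots,s_r$ and $\infty$, because $e$ is holomorphic on $\Omega$ away from the active mirrors. The points over $\infty$ go to the $W$-orbit of the axis, hence to torsion points.

For fixed $s_1,\dots,s_r$ there are finitely many such coverings. The class of $dz$ is $\xi_1+\tau\xi_2$ with $\xi_1,\xi_2\in H^1(\Sigma,Q^\vee)$. The pair $(\xi_1,\xi_2)$ determines $\tau$: two values of $\tau$ would make both of these real classes holomorphic, hence zero. This pair and one torsion point determine $z$. So there are only countably many possibilities.
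\end{proof}

\begin{prop}\label{poles}
The divisor of $\det(E\circ)$ on $\Omega$ is a sum $\sum m_HH$ over hyperplanes
\[
H=\{x=0\},\qquad x=(\mu,z)-a-b\tau,
\]
where $\mu$ is a non-zero weight and $a,b$ are constants. One has $m_H=2$ on the active mirrors and $m_H<0$ on the other components. The tensor $c^\star$ is holomorphic away from these hyperplanes, and at a generic point of $H$
\begin{equation}\label{res}
c^\star=-\frac{m_H}{(\mu,\mu)}\,\frac{dx^3}{x}+\text{holomorphic}.
\end{equation}
\end{prop}

\begin{proof}
We work at a generic point of an irreducible hypersurface $H$. If $H$ is not an active mirror and $L$ is invertible, then $c^\star$ is holomorphic by Proposition \ref{pencil}. In the remaining cases we claim that $H$ has a local equation $x=0$ with $g^*(dx,dx)\ne0$ and $\lambda_1=x^{m_H}$, and that the terms with $i\geq2$ in (\ref{can}) are holomorphic.

Suppose that $H$ is an active mirror. The locus where $\Delta_\eta=0$ or two eigenvalues coincide is $e$-invariant, so it does not contain $\pi(H)$. The $\lambda_i$ are therefore coordinates on $M$, and $\pi(H)$ is $\lambda_1=0$. Take $x=\sqrt{\lambda_1}$. The claim follows from $g^*(d\lambda_i,d\lambda_i)=\lambda_i\eta^*(d\lambda_i,d\lambda_i)$.

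Otherwise $L$ is holomorphic and self-adjoint, with simple spectrum by Lemma \ref{rigid}, and just one eigenvalue $1/\lambda_1$ vanishes on $H$. Write $\lambda_1=x^{m_H}$ with $m_H<0$. The forms $dx$ and $d\lambda_i$, $i\ge2$, are eigenvectors of $L$; the latter are non-zero because $E\lambda_i=\lambda_i$. An eigenvector belonging to a simple eigenvalue is not null, which proves the claim.

So the polar part of $c^\star$ is $m_H\,dx^3/(x\,g^*(dx,dx))$. For constant fields $X,Y$ the form $c^\star(X,Y,\cdot)$ is closed, by Theorem \ref{dub}. Its residue $m_HX(x)Y(x)/g^*(dx,dx)$ is therefore constant on $H$, and $H$ is a hyperplane.

This hyperplane is invariant under $\partial_u$ and is not null, so it has an equation of the stated form with $(\mu,\mu)\ne0$. The divisor is locally finite and $\cW$-invariant, so $(\mu,Q^\vee)+\tau(\mu,Q^\vee)$ is discrete for every $\tau$. Hence $(\mu,Q^\vee)$ has rank one, and $\mu$ can be rescaled to a weight. Finally $g^*(dx,dx)=-(\mu,\mu)$.
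\end{proof}

The multiplicities satisfy Veselov's $\vee$-condition \cite{V}, in the following local form.

\begin{lem}\label{vee}
Let $H,H'$ be components of the divisor whose normals are neither parallel nor orthogonal. Then $\sum m_K\cos2\varphi_K=0$, where $K$ runs over the components containing $H\cap H'$, and $\varphi_K$ is the angle between the normals of $K$ and $H'$.
\end{lem}

\begin{proof}
Let $x_K$ be a linear equation of $K$, and let $P_K$ be the orthogonal projector onto its normal. Near a generic point of $H\cap H'$, (\ref{res}) shows that $X\star-\sum m_K\,X(x_K)\,x_K^{-1}P_K$ is holomorphic and linear in $X$. Choose $X$ vanishing on $H\cap H'$ with $X(x_K)=x_K$ for all $K$. Then $X\star$ is holomorphic, and equals $P=\sum m_KP_K$ on $H\cap H'$.

This operator commutes with every $Y\star$. Taking residues shows that $P$ commutes with $P_H$ and $P_{H'}$. So $P$ is scalar on the normal plane, which gives the identity.
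\end{proof}

\section{The Frobenius structures on $\Omega/J(\gf)$}

Call two structures \emph{equivalent} if they differ by a rescaling of $e$ and a translation $T_{a,b}$ with $a,b$ in the coweight lattice. Such translations normalise $\cW$. We label the structures by the product $\Pi\doteq\det(E\circ)$, which will be one of the following:
\begin{align*}
&(\mathrm A)&\Pi&=\prod_{0\le i<j\le l}\vartheta_1(z_i-z_j)^2\,\prod_{i=0}^l\vartheta_1(z_i)^{-l},\qquad \textstyle\sum_i z_i=0;\\
&(\mathrm P_\bp)&\Pi&=\prod_{1\le i<j\le l}\vartheta_1(z_i-z_j)^2\vartheta_1(z_i+z_j)^2\,\prod_{i=1}^l\prod_{r=1}^4\vartheta_r(z_i)^{2-2p_r};\\
&(\mathrm S)&\Pi&=\prod_{\alpha>0}\vartheta_1((\alpha,z))^2;\\
&(\mathrm X)&\Pi&=\prod_{\alpha>0}\vartheta_1((\alpha,z))^2\,\prod_{\beta>0}\vartheta_1((\beta,z))^{-2}.
\end{align*}
Here $\bp=(p_1,p_2,p_3,p_4)$ consists of non-negative integers with sum $l$. In $(\mathrm P_\bp)$ we have $(z,z)=\sum z_i^2$ for $B_l$ and $D_l$, and $(z,z)=2\sum z_i^2$ for $C_l$. In (X), $\alpha$ runs over the roots of $D_4$ and $\beta$ over its weights of length one; these are the long and short roots of $F_4$. We take $l\ge3$ for $B_l$, $l\ge2$ for $C_l$ and $l\ge4$ for $D_l$. By Proposition \ref{crit}, $k\le n_{\max}$.

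We shall use one elementary computation. Let $w$ act on coordinates $x_1,\dots,x_q$ as a negative cycle. Its smallest weight is $1/2q$, and all the forms $x_i$ and $x_i\pm x_j$ $(i\ne j)$ have initial part a non-zero multiple of the same eigencoordinate, of that weight. The same holds for $x_i$ and $x_i-x_j$ with weight $1/(l+1)$ when $w$ is a Coxeter element of $A_l$.

\begin{prop}\label{top}
Up to equivalence, the structures of level $k=n_{\max}$ are as follows, one for each label:
\begin{itemize}
\item $(\mathrm A)$ for $A_l$, and $(\mathrm S)$ for $G_2,F_4,E_6,E_7,E_8$;
\item $(\mathrm P_\bp)$ for $C_l$ with any $\bp$, for $B_l$ with $p_2,p_3,p_4\ge1$, and for $D_l$ with all $p_r\ge1$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\gamma$ be elliptic with shift $1/k$. By (\ref{cong}) the generators of level less than $k$ satisfy $v(\theta_i)\ge n_i/k$, and so vanish on the axis. Those of level $k$ then have no common zero on it. After a linear change, condition (a) holds. So only (b) has to be checked. Moreover $e$ depends only on the axis, since it kills $S_m$ for $m<k$ and sends $\phi\in S_k$ to the value of $\hat U^{-k}\phi$ on the axis.

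\emph{Type $A_l$.} An elliptic $w$ is a Coxeter element, and then $a,b$ are coweights. So we may take the axis to be $z=0$. Now $v(\Delta)=l$, which is (b). The invariant $\phi=U\prod\vartheta_1(z_i)$ has $v(\phi)=1$ and $[\phi]^l\doteq[\Delta]$. By (\ref{rule}), $\Delta_\eta\doteq\phi^l$.

\emph{Types $B_l,C_l,D_l$.} An elliptic $w$ has only negative cycles. So on the axis each $z_i$ is congruent to some $\omega_r$ modulo $\ZZ+\tau\ZZ$. Let $p_r$ be the size of the block of coordinates congruent to $\omega_r$. The function $\psi_r=U\prod_i\vartheta_r(z_i)$ lies in $S_1$ for all $r$ in type $D_l$, and for $r\ge2$ in type $B_l$. It must then vanish on the axis, which gives the restrictions on $\bp$.

The numbers $p_r$ determine the axis modulo $\cW$. This is clear for $C_l$. For $B_l$ and $D_l$, changing the sign of a coordinate equal to $\omega_r$ moves it by $2\omega_r$, and in type $D_l$ the sign of a zero coordinate can be changed at the same time. These moves account for all classes of $\ZZ^l+\tau\ZZ^l$ modulo $Q^\vee+\tau Q^\vee$.

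Conversely, given $\bp$, take the axis with $p_r$ coordinates equal to $\omega_r$. Let $w$ have one negative cycle on each non-empty block. Then $w\in W$. On the axis, $z-wz\in Q^\vee+\tau Q^\vee$, because $2(\omega_2+\omega_3+\omega_4)=2+2\tau$. So $w$ lifts to $\gamma\in\cW$ with this axis. By (\ref{cong}) its shift is congruent to $1/k$ modulo $\ZZ$: for $B_l$ and $D_l$ use $v(\psi_2)=\frac12$, and for $C_l$ use a generator which does not vanish on the axis. Multiply $\gamma$ by a power of $Z_1$ to make the shift $1/k$.

Put $\chi_r=U^k\prod_i\vartheta_r(z_i)^2\in S_k$. Let $\varepsilon_r=1$ if $z_i=\omega_r$ is a mirror, and $\varepsilon_r=0$ otherwise. Then
\[
\Delta\doteq\prod_{i<j}\vartheta_1(z_i-z_j)^2\vartheta_1(z_i+z_j)^2\prod_r\chi_r^{\varepsilon_r},\qquad
[\Delta]\doteq\prod_r[\chi_r]^{p_r-1+\varepsilon_r}.
\]
The exponent is zero when $p_r=0$, and $v(\chi_r)=1$ when $p_r\ge1$. So $v(\Delta)$ is $l-3$, $l$, $l-4$ for $B_l$, $C_l$, $D_l$ respectively, which is (b). By (\ref{rule}), $\Delta_\eta\doteq\prod\chi_r^{p_r-1+\varepsilon_r}$, and we obtain $(\mathrm P_\bp)$.

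\emph{Exceptional types.} This is the structure of \cite{Sa,Sat1}; we include a short argument. Let $\theta_0$ be the generator of level $k$. The fixed locus of $Z_{1/k}$ in $M$ is the $\theta_0$-axis. So there is only one possible axis modulo $\cW$, and $e$ is unique up to a constant.

Take $p\in\Omega$ over this locus and any $\gamma\in\cW$ with $\gamma p=Z_{1/k}p$. The map $Z_{1/k}^{-1}\gamma$ has finite order. Its fixed set for the given $\tau$ has dimension $1+\dim\ker(1-w)$ and lies over the $\theta_0$-axis. So $\gamma$ is elliptic, with shift $1/k$.

If $R_0$ were not empty, we could multiply $\gamma$ by reflections fixing $p$ so that $w$ preserves a positive system of $R_0$. Then $w$ would fix the sum of the positive roots of $R_0$, which is impossible. Hence $v(\Delta)=0$, which is (b). Here $\Delta_\eta$ has level zero, so $\Pi\doteq\Delta$.
\end{proof}

\begin{prop}\label{low}
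Up to equivalence, the structures of level $k<n_{\max}$ are as follows, one for each entry:
\begin{itemize}
\item with $k=1$, the structure $(\mathrm A)$ on the long roots of $G_2$ and of $B_3$;
\item with $k=1$, the structure $(\mathrm X)$ for $D_4$, $B_4$ and $F_4$;
\item for $F_4$, the structure $(\mathrm P_{(1,1,1,1)})$ on the long roots, with $k=2$, and on the short roots, with $k=1$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: uniqueness for $B_l$, $D_l$ and $G_2$.} Here $k=1$. Let $\gamma$ be primitive. The element $Z_1^{-1}\gamma$ fixes the axis pointwise, so $w\in W(R_0)$.

For $G_2$, condition (b) reads $v(\Delta)=4$. Every root has weight at most $\frac12$, so $|R_0|\ge8$ by (\ref{vdelta}). Thus $R_0=R$, and $w$ is a rotation of order three.

For $B_l$ and $D_l$, divide the coordinates into blocks as in the previous proof, and let $x_i$ be the coordinates centred on the axis. Each block contributes a factor of type $D$ to $R_0$, except that for $B_l$ the block at $\omega_1$ contributes a factor of type $B$.

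Near the axis, the basic invariants of $W(R_0)$ together with $\hat u,\tau$ are coordinates on $M$. So each basic invariant is a power series in $\theta_1,\dots,\theta_l$ with non-zero linear part. Since the $[\theta_i]$ are independent, it has $v\le2$.

Suppose that $w$ has $j$ cycles in a block of size $p$. In a block of type $B$ the basic invariant $\prod x_i^2$ has $v=j$, so $j\le2$. In a block of type $D$ the number $j$ is even, and the $(p-1)$-th elementary symmetric function of the $x_i^2$ is a basic invariant with $v\ge j-1$. So $j=2$.

Let $q_1\ge q_2\ge0$ be the cycle lengths in a block. By (\ref{vdelta}), the block contributes $q_1+3q_2$ to $v(\Delta)$ in type $B$, and $q_1+3q_2-2$ in type $D$. Condition (b) says that $v(\Delta)=3l-4$ for $B_l$ and $3l-6$ for $D_l$. Equivalently,
\[
\sum_{\text{type }B}q_1+\sum_{\text{type }D}(q_1+1)=\begin{cases}2&\text{for }B_l,\\3&\text{for }D_l.\end{cases}
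\]
In our range of ranks, this forces a single block with $q_1=2$ and $R_0=R$. The solutions are the cycle type $(2,1)$ in $B_3$, and the cycle type $(2,2)$ in $B_4$ and $D_4$.

In each of the four cases found, $a$ and $b$ are coweights and the conjugacy class of $w$ is determined. So there is at most one admissible field of level one with a given axis, up to a constant, and the axis can be moved to $z=0$.

\emph{Step 2: existence of $(\mathrm X)$.} In $D_4$ take $\gamma=Z_1w$ with $w$ of cycle type $(2,2)$. Then $w^2=-1$, and every non-zero real linear form has weight $\frac14$. So $v(\Delta)=6$, which is (b).

The functions $\psi_1,\dots,\psi_4$ are independent for each $\tau$, as one sees by setting three coordinates equal to distinct half-periods. So they are a basis of $S_1$. Three combinations of them vanish at $z=0$, and these have $v\ge1$. The invariant $\psi_1^2\sum_i\wp(z_i)\in S_2$ is non-zero at $z=(0,\omega_2,\omega_3,\omega_4)$, where all the $\psi_r$ vanish. So it may be taken as the last generator. It vanishes to order six at $z=0$, so it has $v\ge\frac32$, and hence $v\ge2$ by (\ref{cong}). This proves (a).

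The product $\phi=U^3\prod_{\beta>0}\vartheta_1((\beta,z))$ of $\psi_1$ and its two images under triality lies in $S_3$ and has $v(\phi)=3$. The map $1+w$ is a bijection from the weights of length one to the roots, and it multiplies initial parts by a constant. So $[\phi]^2\doteq[\Delta]$. By (\ref{rule}), $\Delta_\eta\doteq\phi^2$, which gives (X).

\emph{Step 3: descent.} The level one fields with axis $z=0$ for $A_2$, $A_3$ and $D_4$ are unique once normalised by $\theta_0=U$ on the axis. So they are invariant under all automorphisms of the root system. The groups $\cW$ for $G_2$, $B_3$, $B_4$ and $F_4$ are obtained from those of their long roots by adjoining such automorphisms. The fields therefore preserve the smaller rings of invariants, and are admissible for these groups too.

\emph{Step 4: $E_6,E_7,E_8,F_4$ with all mirrors active.} In types $E$ this assumption is automatic, because the mirrors form one orbit. Suppose that $k<n_{\max}$. Then $\Delta_\eta$ has level $m$ with $0<m<2h^\vee$. So it vanishes on some hyperplane $H$ of Proposition \ref{poles}, which is not a mirror.

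Let $\mu$ be the normal of any such hyperplane, chosen primitive in the weight lattice. Its image in $A_\tau$ has as Chern class the quadratic form $(\mu,z)^2$, and the divisor of $\Delta_\eta$ has class $m(z,z)$. Taking traces gives
\[
m\ge\frac{|W\mu|\,(\mu,\mu)}{2l}.
\]
If $\mu$ is neither a root nor minuscule, then $(\mu,\mu)>2$, and $|W\mu|\ge216,576,2160,96$ for $E_6,E_7,E_8,F_4$ respectively. This contradicts $m<2h^\vee=24,36,60,18$. So every such normal is a root or, for $E_6$ and $E_7$, a minuscule weight, with $(\mu,\mu)\ge\frac43$.

We now choose a root $\alpha$ so that $H'=\{(\alpha,z)=0\}$ is the only mirror containing $H\cap H'$.
\begin{itemize}
\item If $\mu$ is a root, take $\alpha$ of the same length at an angle $\pi/3$ to $\mu$. The roots in their plane form an $A_2$. The other two hyperplanes through $H\cap H'$ with root normals are $H$ and its reflection in $H'$. They are not mirrors, and they have $\cos^2\varphi=\frac14$.
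\item If $\mu$ is minuscule, take $(\alpha,\mu)=1$. Their plane contains no roots except $\pm\alpha$. Indeed, a vector in the span of $A_2$ or $A_1\times A_1$ which pairs with its roots to give $0$ or $\pm1$ has square length at most one.
\end{itemize}
A minuscule normal has $\cos^2\varphi\le\frac38$. So in Lemma \ref{vee} the mirror $H'$ contributes $2$, and every other term has $m_K<0$ and $\cos2\varphi_K<0$. The sum is positive, a contradiction.

\emph{Step 5: the remaining case for $F_4$.} The long and the short mirrors form two orbits, and now exactly one of them is active. Its reflections generate a normal subgroup $\cW'$ of type $D_4$. For the short roots one must halve $g$ and $u$ to restore our normalisation, and this doubles all levels. The field $e$ is holomorphic on $\Omega$ away from the mirrors of $\cW'$. At a generic point of one of those mirrors the two orbit spaces are locally isomorphic. So $e$ is admissible for $\cW'$.

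If its level for $\cW'$ is one, the active roots are the long ones and $e$ is a translate of (X). Triality fixes no non-zero class in the centre of $D_4$, so the axis must be $z=0$. This field does descend, by Step 3.

If its level for $\cW'$ is two, it is the field $(\mathrm P_{(1,1,1,1)})$, which is unique up to a constant. The group $\cW$ therefore acts on the line $\CC e$. In coordinates for $\cW'$, the reflection $z_1\mapsto-z_1$ belongs to the inactive class. It fixes the axis $z=(0,\omega_2,\omega_3,\omega_4)$ pointwise, so it fixes $e$. Its conjugates and $\cW'$ generate $\cW$. Hence this field descends, for both choices of $\cW'$.
\end{proof}

\section{The dual prepotentials}

The Appendix defines functions $f_r(x,\tau)$ with $\partial_x^3f_r=-\frac1{2\pi\ii}\vartheta_r'/\vartheta_r$. In particular $f_1(x,\tau)=\cL(x,\tau)-\cL(0,\tau)$. Let $E_2,E_4$ be the normalised Eisenstein series, and put
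\[
\epsilon_1=E_2,\qquad \epsilon_r=\frac{3}{2\pi^2}\,\wp(\omega_r)\quad(r=2,3,4).
\]
The sign $\simeq$ means equality modulo quadratic polynomials in $u,z,\tau$.

\begin{thm}\label{main}
Up to equivalence, the Frobenius structures on $\Omega/J(\gf)$, in the sense of Definition \ref{frob}, are exactly the following.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l}
\gf&k=n_{\max}&k<n_{\max}\\ \hline
A_l&(\mathrm A)&\text{none}\\
B_l&(\mathrm P_\bp),\ p_2,p_3,p_4\ge1&(\mathrm A)\text{ if }l=3;\ (\mathrm X)\text{ if }l=4\\
C_l&(\mathrm P_\bp),\ \text{any }\bp&\text{none}\\
D_l&(\mathrm P_\bp),\ \text{all }p_r\ge1&(\mathrm X)\text{ if }l=4\\
G_2&(\mathrm S)&(\mathrm A)\\
F_4&(\mathrm S)&(\mathrm X);\ (\mathrm P_{(1,1,1,1)})\text{ on long or short roots}\\
E_6,E_7,E_8&(\mathrm S)&\text{none}
\end{array}
\]
The levels in the last column are given in Proposition \ref{low}. Write the product labelling a structure as $\Pi=\prod_j\vartheta_{r_j}((\mu_j,z))^{m_j}$. Then its dual prepotential is given by
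\begin{equation}\label{F}
\frac{F^\star}{2\pi\ii}\simeq\frac k2\,u\bigl(u\tau-(z,z)\bigr)+\sum_j\frac{m_j}{(\mu_j,\mu_j)}\,f_{r_j}\bigl((\mu_j,z),\tau\bigr)+C(\tau),
\end{equation}
where
\[
k\,C'''=\sigma^2+\frac{\kappa\,\sigma'}{2\pi\ii},\qquad \kappa=\frac1l\sum_{j:\,r_j=1}m_j,\qquad \sigma=-\frac1{12\,l}\sum_jm_j\,\epsilon_{r_j}.
\]
If only $\vartheta_1$ occurs in $\Pi$, then $C\simeq\dfrac{5\kappa^2}{6k}\,\cL(0,\tau)$.
\end{thm}

\begin{proof}
The list follows from Propositions \ref{pencil}, \ref{top} and \ref{low}.

Let $F_0$ be the right side of (\ref{F}) without $C$, and put $\Psi=F^\star/2\pi\ii-F_0$. By (\ref{res}) and (\ref{fpole}), the third derivatives of $\Psi$ have no poles. Those involving $u$ vanish, because $c^\star(E,\cdot,\cdot)=g$. So we may take $\Psi$ to be a holomorphic function of $(z,\tau)$.

The group $\cW$ acts by affine maps and preserves $c^\star$. The quantity $u\tau-\frac12(z,z)$ is invariant under $T_{0,b}$, and
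\[
\frac k2\,u\bigl(u\tau-(z,z)\bigr)=\frac k{2\tau}\Bigl(u\tau-\frac12(z,z)\Bigr)^2-\frac{k\,(z,z)^2}{8\tau}.
\]
So for $a,b\in Q^\vee$, formula (\ref{fshift}) gives
\[
\Psi(z+a,\tau)\simeq\Psi(z,\tau),\qquad \Psi(z+b\tau,\tau)\simeq\Psi(z,\tau)-\frac{N(z+b\tau)-N(z)}{24\tau},
\]
where $N(z)=\sum_jm_j(\mu_j,z)^4/(\mu_j,\mu_j)-3k(z,z)^2$.

An entire function of $z$ which is $Q^\vee$-periodic, and changes by constants under $\tau Q^\vee$, has bounded derivatives. It is therefore affine, and hence constant. Use orthonormal coordinates on $\hf$, and apply this remark to $\Psi_{pqr}$. It follows that $\Psi_{pqr}$ is independent of $z$, and so $N=0$.

Now apply $\partial_\tau\partial_p\partial_q$ to $\Psi(z+b\tau,\tau)\simeq\Psi(z,\tau)$. The function $\Psi_{\tau pq}$ changes by the constant $-\sum_rb_r\Psi_{pqr}$. So it is independent of $z$, and $\Psi_{pqr}=0$. Applying $\partial_\tau^2\partial_p$ and then $\partial_\tau^3$ gives in the same way $\Psi_{\tau pq}=0$ and $\Psi_{\tau\tau p}=0$. Thus $\Psi\simeq C(\tau)$ for some function $C$.

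To find $C$, write $F=F^\star/2\pi\ii$. One of the WDVV equations is
\[
k\,F_{\tau\tau\tau}=\sum_p\bigl(F_{\tau1p}^2-F_{\tau\tau p}F_{11p}\bigr).
\]
Let $z\to0$ along a generic line. For each $r$, the form $\sum_{r_j=r}m_j(\mu_j,z)^2/(\mu_j,\mu_j)$ is $W$-invariant, so it equals $l^{-1}(z,z)\sum_{r_j=r}m_j$. By (\ref{fshift})--(\ref{fzero}),
\[
F_{\tau\tau\tau}\to C''',\qquad F_{\tau1p}\to\sigma\delta_{1p},\qquad F_{\tau\tau p}=\sigma'z_p+O(z^3),\qquad \sum_pz_pF_{11p}\to-\frac{\kappa}{2\pi\ii}.
\]
This gives the equation for $C'''$.

If only $\vartheta_1$ occurs, then $\sigma=-\kappa E_2/12$. Ramanujan's identity $E_2'=2\pi\ii(E_2^2-E_4)/12$ gives $kC'''=\kappa^2E_4/144$. Finally, $\partial_\tau^3\cL(0,\tau)=E_4/120$.
\end{proof}

For (A) and (X) we have $\kappa=0$ and $C\simeq0$, and (A) gives back the theorem of \cite{RS}, in the normalisation of \cite{St}. For (S), $\kappa$ is the Coxeter number. The coefficient $5\kappa^2/6k$ is then $15,\,40,\,40,\,\frac{135}2,\,125$ for $G_2,F_4,E_6,E_7,E_8$, which gives the formula in the Introduction. For $(\mathrm P_\bp)$,
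\[
\kappa=2(l-p_1),\qquad \sigma=-\frac16\sum_{r=2}^4p_r(E_2-\epsilon_r).
\]

\section*{Comments}

\begin{itemize}
\item The constant $\kappa$ is, up to normalisation, the invariant $h^\vee_{\mathfrak U}$ of \cite{St}, where a correction term is already needed when it is non-zero. It vanishes in the two series whose duals were known. By Theorem \ref{main}, a structure with $\kappa=0$ exists exactly for $A_l$, $C_l$, $G_2$, $B_3$, $B_4$, $D_4$ and $F_4$. So this feature of the known cases does not extend to $E_6,E_7,E_8$, or to $B_l$ and $D_l$ with $l\ge5$.

\item The modular group preserves $\partial_u$ and rescales $g$ by functions of $\tau$. So it permutes the admissible fields, and their axes. For the structures as normalised above it preserves the line $\CC e$, provided that $p_2=p_3=p_4$ in the case $(\mathrm P_\bp)$. Every $\gf$ therefore has a structure which is compatible with the full Jacobi group; for $B_l$ and $D_l$ one may take $\bp=(l-3,1,1,1)$.

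\item In the case $(\mathrm P_\bp)$, the unity acts by adding a constant to the even elliptic function
\[
\lambda(\zeta)=U^k\,\frac{\prod_i\vartheta_1(\zeta-z_i)\,\vartheta_1(\zeta+z_i)}{\prod_r\vartheta_r(\zeta)^{2p_r}},
\]
as one sees by restricting the numerator to the axis. Bertola's second series is $\bp=(l,0,0,0)$. The other values of $\bp$ are elliptic counterparts of the trigonometric superpotentials of \cite{DSZZ}.

\item The structure (X) has flat coordinates of degrees $1,\frac34,\frac34,\frac14,\frac14,0$. It is therefore different from the Saito--Satake structure $(\mathrm P_{(1,1,1,1)})$ on the same space, whose degrees are $1,\frac12,\frac12,\frac12,\frac12,0$.

\item We have not considered unity fields with poles on $M$, or the twisted elliptic root systems of \cite{Sa}.
\end{itemize}

\appendix
\section{The elliptic trilogarithm and its translates}

Put $q=\exp(2\pi\ii\tau)$ and $\zeta=\exp(2\pi\ii x)$. The elliptic trilogarithm of \cite{BL}, divided by $(2\pi\ii)^3$, is
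\[
\cL(x,\tau)=\frac1{(2\pi\ii)^3}\Bigl\{\sum_{n\ge0}Li_3(q^n\zeta)+\sum_{n\ge1}Li_3(q^n\zeta^{-1})\Bigr\}+\frac{x^3}{12}-\frac{x^2\tau}{24}+\frac{\tau^3}{720}.
\]
It is single-valued modulo quadratic polynomials in $x,\tau$, and termwise differentiation gives $\partial_\tau^3\cL(0,\tau)=E_4/120$. Write $\omega_r=a_r+b_r\tau$ and define
\[
\cL_r(x,\tau)=\cL(x+\omega_r,\tau)-\frac{(x+b_r\tau)^4-x^4}{24\tau},\qquad f_r(x,\tau)=\cL_r(x,\tau)-\cL_r(0,\tau).
\]

The inversion formula $Li_3(\zeta^{-1})-Li_3(\zeta)\simeq(2\pi\ii x)^3/6$ gives, for integers $m$ and $n$,
\begin{equation}\label{fshift}
f_r(-x,\tau)\simeq f_r(x,\tau),\qquad f_r(x+m+n\tau,\tau)\simeq f_r(x,\tau)+\frac{(x+n\tau)^4-x^4}{24\tau}.
\end{equation}
For $r=1$ these formulae are in \cite{St}. The other cases follow from it, because translating a cubic polynomial by a constant changes it by a quadratic one.

The only singularities of $f_r$ are the lines $\xi:=x-\omega_r-m-n\tau=0$. Near such a line
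\begin{equation}\label{fpole}
f_r=-\frac{\xi^2\log\xi}{4\pi\ii}+\text{holomorphic}.
\end{equation}

Let $\eta_{\mathrm D}$ be Dedekind's function. The product formula for $\vartheta_1$ shows that
\[
\partial_x^2f_r=-\frac1{2\pi\ii}\log\frac{\vartheta_r(x)}{\eta_{\mathrm D}}+\text{constant}.
\]
For $r=1$ use $\vartheta_1'(0)=2\pi\eta_{\mathrm D}^3$. For $r\geq2$ use the heat equation $\vartheta_r''=4\pi\ii\,\partial_\tau\vartheta_r$ and the identity $\vartheta_r''(0)/\vartheta_r(0)=-\wp(\omega_r)-\pi^2E_2/3$. In both cases one finds
\begin{equation}\label{fzero}
\partial_\tau\partial_x^2f_r\big|_{x=0}=-\frac{\epsilon_r}{12},\qquad \partial_\tau^3f_r\big|_{x=0}=0 .
\end{equation}

\begin{thebibliography}{99}

\bibitem{BL} Beilinson, A. and Levin, A., {\sl The elliptic polylogarithm}, in {\sl Motives}, Proc. Symp. Pure Math. {\bf 55}, Part 2, Amer. Math. Soc. (1994), 123--190.

\bibitem{BS} Bernstein, J. and Schwarzman, O., {\sl Chevalley's theorem for complex crystallographic Coxeter groups}, Funct. Anal. Appl. {\bf 12} (1978), 308--310.

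\bibitem{B} Bertola, M., {\sl Frobenius manifold structure on orbit space of Jacobi groups, Parts I and II}, Diff. Geom. Appl. {\bf 13} (2000), 19--41 and 213--233.

\bibitem{BMS} Brini, A., Ma, J. and Strachan, I.A.B., {\sl Dubrovin duality and mirror symmetry for ADE resolutions}, arXiv:2501.05753.

\bibitem{D1} Dubrovin, B., {\sl Geometry of 2D topological field theories}, in {\sl Integrable Systems and Quantum Groups}, Lecture Notes in Math. {\bf 1620}, Springer (1996), 120--348.

\bibitem{D2} Dubrovin, B., {\sl On almost duality for Frobenius manifolds}, Amer. Math. Soc. Transl. Ser. 2 {\bf 212} (2004), 75--132.

\bibitem{DSZZ} Dubrovin, B., Strachan, I.A.B., Zhang, Y. and Zuo, D., {\sl Extended affine Weyl groups of BCD-type: their Frobenius manifolds and Landau--Ginzburg superpotentials}, Adv. Math. {\bf 351} (2019), 897--946.

\bibitem{K} Kanev, V., {\sl Hurwitz spaces of Galois coverings of $\PP^1$, whose Galois groups are Weyl groups}, J. Algebra {\bf 305} (2006), 442--456.

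\bibitem{L} Looijenga, E., {\sl Root systems and elliptic curves}, Invent. Math. {\bf 38} (1976), 17--32.

\bibitem{RS} Riley, A. and Strachan, I.A.B., {\sl Duality for Jacobi group orbit spaces and elliptic solutions of the WDVV equations}, Lett. Math. Phys. {\bf 77} (2006), 221--234.

\bibitem{Sa} Saito, K., {\sl Extended affine root systems II (flat invariants)}, Publ. RIMS {\bf 26} (1990), 15--78.

\bibitem{Sat1} Satake, I., {\sl Frobenius manifolds for elliptic root systems}, Osaka J. Math. {\bf 47} (2010), 301--330.

\bibitem{Sat2} Satake, I., {\sl Good basic invariants for elliptic Weyl groups and Frobenius structures}, arXiv:2004.03587.

\bibitem{St} Strachan, I.A.B., {\sl Weyl groups and elliptic solutions of the WDVV equations}, Adv. Math. {\bf 224} (2010), 1801--1838.

\bibitem{V} Veselov, A.P., {\sl Deformations of the root systems and new solutions to generalised WDVV equations}, Phys. Lett. A {\bf 261} (1999), 297--302.

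\bibitem{W} Wirthm\"uller, K., {\sl Root systems and Jacobi forms}, Compositio Math. {\bf 82} (1992), 293--354.

\end{thebibliography}
\end{document}
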